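\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{{\bar k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
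\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}

\title{Irreducible modules for arbitrary affine algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of any affine group scheme of finite type over any field, and give their dimensions and endomorphism algebras, in terms of the split reductive case and finitely many finite-dimensional algebras. This removes all four hypotheses (smooth, connected, pseudo-reductive, pseudo-split) from the dimension formula of Bate and Stewart. For connected groups we compute the Brauer class of each endomorphism algebra from one central simple algebra per simple root. We also determine the fields over which the known formula for Weil restrictions of $\Gm$ extends to all commutative pseudo-split pseudo-reductive groups.
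\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic exponent $p$ and let $G$ be an affine algebraic $k$-group, meaning an affine group scheme of finite type over $k$. It need be neither smooth nor connected. We wish to list the simple $G$-modules and find their dimensions. The problem contains the corresponding problems for split reductive groups and for finite group schemes, so a general answer has to take data of these two kinds as given. Our main result solves it for every $G$ and every $k$ in terms of split reductive groups and finitely many explicit finite-dimensional algebras. Reductive groups are connected throughout.

For a split reductive group $M$, Chevalley's theorem labels the simple modules $L_M(\lambda)$ by dominant weights; see \cite[II.2]{Jan03}. Tits \cite{Tit71} treated non-split reductive groups, where one needs Galois orbits of weights and the central simple algebras which now carry his name. Over an imperfect field one also meets the \emph{pseudo-reductive} groups: the smooth connected affine groups whose $k$-unipotent radical $\RR_{u,k}$ is trivial. Such a group is \emph{pseudo-split} if it has a split maximal torus. Using the structure theory of \cite{CGP15}, Bate and Stewart proved the following \cite[Thm.~1.2]{BS22}.

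\begin{theorem}[Bate--Stewart]\label{thm:BS}
Suppose $G$ is pseudo-reductive, with split maximal torus $T$, Cartan subgroup $C=Z_G(T)$ and Levi subgroup $M\supseteq T$. The simple $G$-modules $L_G(\lambda)$ are indexed by the dominant weights $\lambda$ of $M$. Each is semisimple and isotypic for $M$, and $\dim L_G(\lambda)=\dim L_M(\lambda)\cdot\dim L_C(\lambda)$.
\end{theorem}

They deduced that Galois orbits of dominant weights index the simple modules of any smooth connected group. In the sequel \cite{BS24} they identified $\End_G(L_G(\lambda))$, in the pseudo-split case, with the highest weight space. They described this purely inseparable field through the Conrad--Prasad classification, and gave dimension formulas for simple modules and their endomorphism algebras when $G$ is smooth and connected. Outside that setting, Brion \cite[\S3]{Bri18} has dealt with commutative group schemes. Over algebraically closed fields, Achar, Hardesty and Riche \cite{AHR20} have dealt with smooth groups whose identity component is reductive, and Sotto \cite[\S3.3]{Sot26} with a class of non-reduced subgroups of reductive groups.

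Our first step is to exchange $G$ for a smooth group. There is an infinitesimal normal subgroup $N$ with $G/N$ smooth, but passing to $G/N$ loses simple modules, so we enlarge $N$ instead. Let $S$ be the largest semisimple quotient of the group algebra $k[N]^*$, and let $Z=\GL_1(S)$ be its $k$-group of units. We show in \S\ref{sec:nonsmooth} that $G$ acts on $S$, and that one can form a smooth group
\[G^\sharp=(Z\rtimes G)/N,\]
which is an extension of $G/N$ by $Z$. If $G$ is already smooth we just put $G^\sharp=G$.

Let $Q$ be the quotient of $G^\sharp$ by the $k$-unipotent radical of its identity component. Choose a maximal $k$-torus $T$ of $G^\sharp$ and identify it with its image in $Q$. Let $C=Z_{Q^\circ}(T)$ and let $M$ be the maximal reductive quotient of $Q^\circ_\bk$. A choice of positive roots for $M$ gives a set $X(T)_+$ of dominant weights in the character group $X(T)$ of $T_\bk$. The maximal reductive quotient of $Z_\bk$ is a normal subgroup $\prod_j\GL_{n_j}$ of $M$, with one factor for each simple $N_\bk$-module. Call $\lambda\in X(T)_+$ \emph{admissible} if its restriction to $T\cap Z$ is the highest weight of the natural module of one of these factors. When $G^\sharp=G$, every dominant weight is declared admissible.

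Next choose a finite Galois extension $k'/k$, with group $\Gamma$, such that $T_{k'}$ is split and $Q(k')$ meets every component of $Q_\bk$. Components and Galois symmetries are handled together by the finite group
\[\Pi=\bigl(Q(k')/Q^\circ(k')\bigr)\rtimes\Gamma .\]
The stabiliser in $Q(k')\rtimes\Gamma$ of $T$ and the positive roots is an extension of $\Pi$ by the abelian group $C(k')$ (Lemma \ref{lem:ext}). Thus $\Pi$ acts on $X(T)_+$, and we obtain a class $t\in H^2(\Pi,C(k'))$. Each weight $\lambda$ extends uniquely to a character $\bar\lambda$ of $C_\bk$, whose field of definition over $k'$ is a finite purely inseparable extension $K_\lambda$. We write $A_\lambda$ for the crossed product of $K_\lambda$ with the stabiliser $\Pi_\lambda$ defined by $\bar\lambda_*t\in H^2(\Pi_\lambda,K_\lambda^\times)$.

\begin{theorem}\label{thm:main}
Let $G$ be any affine algebraic group over any field $k$. The isomorphism classes of simple $G$-modules are in bijection with the pairs $(\lambda,E)$, where $\lambda$ runs through representatives of the $\Pi$-orbits of admissible weights and $E$ runs through the isomorphism classes of simple $A_\lambda$-modules. The module $L_G(\lambda,E)$ attached to such a pair has $\End_G(L_G(\lambda,E))\cong\End_{A_\lambda}(E)$ and
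\[\dim L_G(\lambda,E)=\dim L_M(\lambda)\cdot[K_\lambda:k']\cdot[\Pi:\Pi_\lambda]\cdot\dim_{K_\lambda}E .\]
Up to isomorphism only finitely many algebras $A_\lambda$ occur. In particular, only finitely many division algebras arise as endomorphism algebras of simple $G$-modules.
\end{theorem}

In the situation of Theorem \ref{thm:BS} we may take $k'=k$. Then $\Pi=1$ and $E=K_\lambda=L_C(\lambda)$, which recovers the formula there. The assertion about Levi subgroups is generalised in Proposition \ref{prop:res}. For smooth groups over an algebraically closed field, Theorem \ref{thm:main} is the classification of \cite{AHR20}.

When $G$ is connected the parameter $E$ disappears. In this case $\Pi=\Gamma$, and $A_\lambda$ is central simple over the fixed field $k(\lambda)$ of $\Gamma_\lambda$ in $K_\lambda$.

\begin{cor}\label{cor:conn}
Let $G$ be connected, but not necessarily smooth. The simple $G$-modules $L_G(\lambda)$ correspond to the $\Gamma$-orbits of admissible weights. The endomorphism algebra of $L_G(\lambda)$ is the central division $k(\lambda)$-algebra of Brauer class $-[A_\lambda]$, and
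\[\dim L_G(\lambda)=\dim L_M(\lambda)\cdot[k(\lambda):k]\cdot\ind A_\lambda .\]
\end{cor}

For smooth $G$ this should be compared with the formulas of \cite{BS24}. What we add in that case is the Brauer class, which to our knowledge has been computed before only for reductive groups. It is governed by a finite amount of data. Let $\Delta$ be the set of simple roots of $M$, and let $\widetilde Q$ be the simply connected cover of the derived group of $Q$ (see \S\ref{sec:schur}). For $a\in\Delta$, the fundamental weight $\omega_a$ of $\widetilde Q$ gives a field $k_a=k(\omega_a)$ and a central simple $k_a$-algebra $A_a=A_{\omega_a}$. Write $k(\lambda,a)$ for the fixed field of $\Gamma_\lambda\cap\Gamma_a$ in $K_\lambda$.

\begin{theorem}\label{thm:brauer}
Let $G$ be connected and let $\lambda\in X(T)_+$.
\begin{enumerate}
\item The algebra $A_\lambda$ is Brauer equivalent to a Tits algebra of a reductive quotient of $Q_{k(\lambda)}$. Its class is killed by the exponent of the fundamental group of the root system of $M$.
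\item Whenever $\la\lambda,a^\vee\ra\ne0$, write $\la\lambda,a^\vee\ra=m_aq_a$, with $q_a$ a power of $p$ and $m_a$ prime to $p$. Then $x\mapsto x^{q_a}$ embeds $k_a$ in $k(\lambda,a)$, and with respect to these embeddings
\[[A_\lambda]=\sum_a m_a\cdot\cores_{k(\lambda,a)/k(\lambda)}\bigl[A_a\otimes_{k_a}k(\lambda,a)\bigr]\quad\text{in }\Br(k(\lambda)).\]
The sum is over representatives of the $\Gamma_\lambda$-orbits of those $a\in\Delta$ with $\la\lambda,a^\vee\ra\neq0$.
\end{enumerate}
\end{theorem}

In contrast with the reductive case, a weight in the root lattice can have a non-trivial Schur index; see Example \ref{ex:root}.

It remains to discuss the factor $[K_\lambda:k']$, which is the dimension of a simple module for a commutative group. It can always be found by linear algebra, as the dimension of the span of the coefficients of $\bar\lambda$. For products of Weil restrictions of $\Gm$, a closed formula is given in \cite[Thm.~5.8]{BS22}. Our last result says exactly when a formula of that kind holds for all $C$. As in that paper, $k_i(n)$ denotes the subfield of an extension $k_i/k$ generated over $k$ by the $n$th powers of the non-zero elements. We regard the group $X(C)$ of $k$-rational characters of $C$ as a subgroup of $X(T)$.

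\begin{theorem}\label{thm:comm}
Suppose $p>1$. The following are equivalent, where $C$ ranges over all commutative pseudo-split pseudo-reductive $k$-groups and $T$ is the maximal torus of $C$.
\begin{enumerate}
\item $[k:k^p]\le p$.
\item For all $C$ and $\lambda$, the dimension of $L_C(\lambda)$ is the order of $\lambda$ in $X(T)/X(C)$.
\item For each $C$ there are cocharacters $\nu_1,\dots,\nu_r$ of $T$ and finite purely inseparable extensions $k_1,\dots,k_r$ of $k$ such that
\[\dim L_C(\lambda)=\bigl[k_1(\la\lambda,\nu_1\ra)\cdots k_r(\la\lambda,\nu_r\ra):k\bigr]\quad\text{for all }\lambda\in X(T).\]
\end{enumerate}
\end{theorem}

In particular, the formula in (ii) holds over all local and global function fields.

\section{Preliminaries}

We fix notation and record the results we quote, mostly from \cite{Jan03} and \cite{CGP15}. Algebraic extensions of $k$ are taken inside a fixed algebraic closure $\bk$. All modules other than induced modules are finite-dimensional.

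\subsection{Modules and image algebras}
A $G$-module $V$ is a module for the algebra $k[G]^*$. We call the image of $k[G]^*$ in $\End_k(V)$ the \emph{image algebra} of $V$. It is dual to the space of matrix coefficients of $V$, so its formation commutes with field extension. It has the same submodules and the same centraliser on $V$ as $G$ does. If $V$ is simple and $D=\End_G(V)$, then the image algebra is $\End_D(V)$, by the density theorem.

A unipotent group has non-zero fixed vectors on each non-zero module. Consequently a normal unipotent subgroup of $G$ acts trivially on each simple $G$-module.

\subsection{Induction}
For a closed subgroup $H$ of $G$ and an $H$-module $W$, the module $\Ind_H^G(W)$ consists of the morphisms $f\colon G\to W$ with $f(gh)=h^{-1}f(g)$, and $G$ acts by left translation. Evaluation at $1$ is $H$-equivariant and gives Frobenius reciprocity, $\Hom_G(V,\Ind_H^G W)\cong\Hom_H(V,W)$. Induction commutes with field extension. See \cite[I.3.3--3.5]{Jan03}.

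\subsection{Pseudo-reductive groups}\label{sec:pr}
The $k$-unipotent radical commutes with separable field extension \cite[1.1.9]{CGP15}. If $G$ is smooth, its points over a separable closure are dense, and it follows that $\RR_{u,k}(G^\circ)$ is normal in $G$. If $H$ is a smooth connected normal subgroup of a smooth connected affine group $G$, then the maximal reductive quotient of $H_\bk$ embeds in that of $G_\bk$ \cite[A.4.8]{CGP15}.

Let $Q$ be pseudo-reductive with split maximal torus $T$. Let $C=Z_Q(T)$, and let $M$ be the maximal reductive quotient of $Q_\bk$. We use the following facts from \cite{CGP15}.
\begin{itemize}
\item[(a)] The group $C$ is smooth, connected and commutative (1.2.4).
\item[(b)] The non-zero weights of $T$ on the Lie algebra of $Q$ are rational multiples of roots of $M$ (2.3.10).
\item[(c)] The split maximal tori of $Q$ are conjugate under $Q(k)$ (C.2.3).
\item[(d)] There is a Levi $k$-subgroup containing $T$ (3.4.6). In particular, each element of the Weyl group of $M$ is represented in $Q(k)$.
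\end{itemize}
Let $\nu$ be the sum of the positive coroots of $M$. By (b), the centraliser of $\nu$ in $Q$ is $C$. The cocharacters $\nu$ and $-\nu$ define smooth connected unipotent subgroups $U=U_Q(\nu)$ and $U^-=U_Q(-\nu)$, both normalised by $C$. Put $B=C\ltimes U^-$. Then $UB$ is open and dense in $Q$, while $U_\bk$ and $U^-_\bk$ map onto the unipotent radicals of the positive and negative Borel subgroups of $M$ \cite[2.1.8, 2.1.9]{CGP15}.

\subsection{Crossed products}\label{sec:crossed}
Let a finite group $\Sigma$ act on a field $K$, not necessarily faithfully, and let $\alpha$ be a normalised $2$-cocycle with values in $K^\times$. The \emph{crossed product} is the ring $\bigoplus_{\sigma\in\Sigma}Ke_\sigma$ with
\[e_\sigma x=\sigma(x)e_\sigma\quad(x\in K),\qquad e_\sigma e_\tau=\alpha(\sigma,\tau)e_{\sigma\tau}.\]
Up to isomorphism it depends only on the class of $\alpha$. If the action is faithful, with fixed field $F$, then it is central simple over $F$ of degree $|\Sigma|$, and the $K$-dimension of its simple module is its index. This construction identifies $H^2(\Sigma,K^\times)$ with $\Br(K/F)$, compatibly with extension of scalars and corestriction. See \cite[Ch.~3, 4]{GS06}.

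\section{Existence and uniqueness}

We pass from commutative groups to arbitrary ones in four stages. The results of the first two stages are known \cite{Bri18,BS22,BS24}. We include short proofs because we need them in functorial form.

\subsection{Commutative groups}\label{sec:comm}
Let $C$ be a smooth connected commutative affine $k$-group whose maximal torus $T$ is split. Since $C_\bk$ is the product of $T_\bk$ and a unipotent group, each $\lambda\in X(T)$ extends uniquely to a character $\bar\lambda$ of $C_\bk$. This is a group-like element of $\bk\otimes k[C]$, so $\phi\mapsto\phi(\bar\lambda)$ is a $k$-algebra homomorphism $k[C]^*\to\bk$. Its image $K_\lambda$ is the $k$-span of the coefficients of $\bar\lambda$ in a basis of $k[C]$. Hence $K_\lambda$ is a finite field extension of $k$, and it is the field of definition of $\bar\lambda$. By uniqueness $\bar\lambda$ is fixed by $\Aut(\bk/k)$, so $K_\lambda/k$ is purely inseparable. Let $L_C(\lambda)$ be the $k$-space $K_\lambda$, with $C$ acting through $\bar\lambda$.

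\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item The modules $L_C(\lambda)$ form an irredundant list of the simple $C$-modules, and $\End_C(L_C(\lambda))=K_\lambda$.
\item If $q$ is a power of $p$ and $m\ne0$ is prime to $p$, then $K_{mq\lambda}=k(K_\lambda^q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The image algebra of $L_C(\lambda)$ is $K_\lambda$, so the module is simple with the stated endomorphisms. Its only weight is $\lambda$. Conversely, the image algebra of a simple module is commutative, so is a field $K$ over which the module has dimension one. The action is then given by a character of $C_K$ whose coefficients span $K$. After embedding $K$ in $\bk$, this character is some $\bar\lambda$.

(ii). Write $\bar\lambda=\sum x_if_i$ with the $f_i\in k[C]$ linearly independent. The $f_i^q$ are also linearly independent, since $\bk[C]$ is reduced. Thus $K_{q\lambda}=k(K_\lambda^q)$. Clearly $K_{m\lambda}\subseteq K_\lambda$. For the reverse inclusion, choose a power $q'$ of $p$ with $K_{q'\lambda}=k$, and write $\lambda$ as an integral combination of $m\lambda$ and $q'\lambda$.
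\end{proof}

\subsection{Pseudo-split groups}
Use the notation of \S\ref{sec:pr}. The following argument is modelled on \cite[II.2]{Jan03} and \cite[\S4]{BS22}.

\begin{prop}\label{prop:split}
The functor $Y\mapsto Y^U$ is an equivalence from semisimple $Q$-modules to semisimple $C$-modules all of whose weights are dominant. If $L_Q(\lambda)$ corresponds to $L_C(\lambda)$, then $\End_Q(L_Q(\lambda))=K_\lambda$ and $L_Q(\lambda)\otimes_{K_\lambda}\bk\cong L_M(\lambda)$.
\end{prop}

\begin{proof}
Let $W$ be a simple $C$-module, inflated to $B$, and let $I=\Ind_B^Q(W)$. A function $f\in I^U$ satisfies $f(ub)=b^{-1}f(1)$. Since $UB$ is dense, evaluation at $1$ embeds $I^U$ in $W$. Suppose $I\ne0$. Every non-zero submodule $Y$ of $I$ has $Y^U\neq0$, so $Y^U=I^U\cong W$. Therefore $I$ has a unique simple submodule $L(W)$, and $L(W)^U\cong W$. Every simple $Q$-module has a simple $B$-quotient $W$, so is isomorphic to $L(W)$ by Frobenius reciprocity.

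An endomorphism of $W$ induces an endomorphism of $I$, which preserves $L(W)$ and gives back the original map on $L(W)^U$. So $\End_Q(L(W))\to\End_C(W)$ is surjective. It is injective because its source is a division ring. Hence the functor is fully faithful.

Now let $W=L_C(\lambda)$ and suppose $I\neq0$. The image algebra of $L(W)$ is $\End_{K_\lambda}(L(W))$, so $L(W)\otimes_{K_\lambda}\bk$ is a simple $Q_\bk$-module, that is, a simple $M$-module. It has a $U$-fixed vector of weight $\lambda$. Thus $\lambda$ is dominant and the module is $L_M(\lambda)$.

Conversely, let $\lambda$ be dominant. The character $\bar\lambda$ of $B_\bk$ is a quotient of $L_M(\lambda)$ and a submodule of $W_\bk$. Frobenius reciprocity gives $I_\bk\ne0$.
\end{proof}

As $K_\lambda\otimes_k\bk$ is local with residue field $\bk$, every composition factor of $L_Q(\lambda)_\bk$ is isomorphic to $L_M(\lambda)$.

\subsection{Smooth groups}\label{sec:smooth}
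Now let $Q$ be smooth with $Q^\circ$ pseudo-reductive, and take $T$, $C$, $M$, $k'$, $\Gamma$ and $\Pi$ as in the introduction. We apply the preceding results to $Q^\circ_{k'}$ over the field $k'$. The group $\cG=Q(k')\rtimes\Gamma$ acts on $Q^\circ_{k'}$ by semilinear automorphisms, and $\cG/Q^\circ(k')=\Pi$. Let $\cH\subseteq\cG$ be the stabiliser of $T_{k'}$ and the positive roots, or equivalently of $T_{k'}$ and $\nu$. It preserves $C_{k'}$ and $U$.

\begin{lemma}\label{lem:ext}
There is an exact sequence $1\to C(k')\to\cH\to\Pi\to1$.
\end{lemma}

\begin{proof}
By \S\ref{sec:pr}(c), any element of $\cG$ can be multiplied by an element of $Q^\circ(k')$ so that it preserves $T_{k'}$. It then acts on the root datum of $M$. By \S\ref{sec:pr}(d), a second such adjustment makes it preserve the positive roots. An element of $Q^\circ(k')$ fixing $\nu$ lies in $C(k')$.
\end{proof}

Choose representatives $x_\sigma\in\cH$ for $\sigma\in\Pi$, with $x_1=1$. The cocycle defined by $x_\sigma x_\tau=t(\sigma,\tau)x_{\sigma\tau}$ represents the class $t$.

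Let $x\in\cG$ have image $\gamma\in\Gamma$. Then $x$ acts $\gamma$-semilinearly on $k'[Q^\circ]$. Let $Y$ be a $Q^\circ_{k'}$-module with comodule map $\delta$. Call a $\gamma$-semilinear bijection $\theta$ of $Y$ \emph{$x$-compatible} if $\delta\theta=(\theta\otimes x)\delta$. This says that $\theta$ is an isomorphism to $Y$ from the twist of $Y$ by $x$. For $x\in\cH$ the same definition applies to $C_{k'}$-modules. An \emph{$\cH$-structure} on a module of either kind is an action of $\cH$ which extends the given action of $C(k')$, and in which each $x$ acts by an $x$-compatible map.

Each $\gamma\in\Gamma$ extends uniquely to the perfect closure of $k'$. By the uniqueness of extensions of characters, an element $x\in\cH$ over $\gamma$ carries $\bar\mu$ to $\overline{x\mu}$. So $\gamma K_\mu=K_{x\mu}$, and
\begin{equation}\label{eq:equiv}
(x\phi)(\overline{x\mu})=\gamma(\phi(\bar\mu))\quad\text{for }\phi\in k'[C]^*,\ \text{where }x\phi=\gamma\circ\phi\circ x^{-1}.
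\end{equation}
In particular $\bar\lambda\colon C(k')\to K_\lambda^\times$ is $\Pi_\lambda$-equivariant, so the crossed product $A_\lambda$ is defined.

\begin{theorem}\label{thm:smooth}
Let $\mathcal S$ be the category of $Q$-modules $V$ for which $V_{k'}$ is semisimple over $Q^\circ_{k'}$. Then $\mathcal S$ contains every simple $Q$-module. Taking the weight spaces of $(V_{k'})^U$ gives a $k$-linear equivalence
\[\mathcal S\simeq\bigoplus_\lambda A_\lambda\text{-}\mathrm{mod},\]
where $\lambda$ runs through representatives of the $\Pi$-orbits on $X(T)_+$.
\end{theorem}

\begin{proof}
If $V$ is simple, the $Q^\circ_{k'}$-socle of $V_{k'}$ is $\cG$-stable. It therefore descends to a non-zero $Q$-submodule of $V$, which proves the first statement. We construct the equivalence in three steps.

First, $V\mapsto V_{k'}$ is an equivalence from $Q$-modules to $Q^\circ_{k'}$-modules with $\cH$-structure. To invert it, note that $\cG=Q^\circ(k')\cH$ and $Q^\circ(k')\cap\cH=C(k')$. So an $\cH$-structure combines with the action of $Q^\circ(k')$ to give a well-defined action of $\cG$ by compatible maps. Since $Q_{k'}$ is a disjoint union of translates of $Q^\circ_{k'}$ by $k'$-points, the action of $Q(k')$ extends the module structure to $Q_{k'}$. The action of $\Gamma$ is then a Galois descent datum.

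Secondly, the equivalence $Y\mapsto Y^U$ of Proposition \ref{prop:split} commutes with twisting by $\cH$. So if $Y$ is semisimple, each $x$-compatible map on $Y^U$ extends uniquely to one on $Y$. By uniqueness, the extensions of the maps in an $\cH$-structure satisfy the group law and give the prescribed action of $C(k')$. Thus $\mathcal S$ is equivalent to the category of semisimple $C_{k'}$-modules $W$ with dominant weights and an $\cH$-structure.

Thirdly, by Lemma \ref{lem:comm}, a semisimple $C_{k'}$-module is the same thing as a sum $W=\bigoplus W_\mu$ of $K_\mu$-vector spaces, with $\phi\in k'[C]^*$ acting on $W_\mu$ as $\phi(\bar\mu)$. By \eqref{eq:equiv}, a bijection is $x$-compatible exactly when it carries each $W_\mu$ to $W_{x\mu}$, semilinearly with respect to $\gamma\colon K_\mu\to K_{x\mu}$. An object with $\cH$-structure therefore splits according to the $\Pi$-orbits of weights. The part belonging to $\Pi\lambda$ is induced from the action of the stabiliser $\cH_\lambda$ on $W_\lambda$. This action can be any semilinear action on a $K_\lambda$-space for which each $c\in C(k')$ acts as $\bar\lambda(c)$. Letting $e_\sigma$ act as $x_\sigma$ identifies such actions with $A_\lambda$-module structures.
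\end{proof}

The category $\mathcal S$ is closed under submodules, so its simple objects are the simple $Q$-modules. They are therefore indexed by pairs $(\lambda,E)$, with $E$ a simple $A_\lambda$-module. By construction,
\begin{equation}\label{eq:decomp}
L_Q(\lambda,E)_{k'}\cong\bigoplus_{\mu\in\Pi\lambda}L_{Q^\circ_{k'}}(\mu)^{\oplus\dim_{K_\lambda}E}\quad\text{as }Q^\circ_{k'}\text{-modules}.
\end{equation}

\subsection{Non-smooth groups}\label{sec:nonsmooth}
Let $G$ be arbitrary. Choose an infinitesimal normal subgroup $N$ with $G/N$ smooth; in positive characteristic any sufficiently large Frobenius kernel will do \cite[Prop.~2.9.2]{Bri17}. Let $R=k[N]^*$, let $J$ be its Jacobson radical, and put $S=R/J$. Conjugation makes $G$ act on $R$ by algebra automorphisms. For each commutative $k$-algebra $\OO$, an element of $N(\OO)$ is a unit of $R\otimes\OO$, and it acts by the corresponding inner automorphism.

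A non-smooth group of automorphisms need not preserve the radical of an algebra. The choice of $N$ rules this out here.

\begin{lemma}\label{lem:rad}
The ideal $J$ is a $G$-submodule of $R$, and it annihilates every simple $G$-module.
\end{lemma}

\begin{proof}
For the first claim we may assume $k$ is separably closed, since the radical commutes with separable algebraic extension. The scheme-theoretic stabiliser $G_J$ of $J$ contains $N$. As $G/N$ is smooth, it suffices to show that the closed subgroup $G_J/N$ contains each $s\in(G/N)(k)$.

Let $\Spec\OO$ be the fibre of $G$ over $s$, and let $g\in G(\OO)$ be its tautological point. Then $I=g(J\otimes\OO)$ is a nilpotent two-sided ideal of $R\otimes\OO$. The two images of $g$ in $G(\OO\otimes\OO)$ differ by a point of $N$, so the two pullbacks of $I$ agree. By faithfully flat descent, $I=I_0\otimes\OO$ for a subspace $I_0$ of $R$. Now $I_0=I\cap R$ is a nilpotent ideal with the same dimension as $J$, so $I_0=J$. Hence $g\in G_J(\OO)$, and $s$ lies in $G_J/N$.

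Over the original field it follows that $JV$ is a $G$-submodule of any $G$-module $V$. If $V\ne0$ it is proper, because $J$ is nilpotent.
\end{proof}

So $G$ acts on $S$, and on the smooth connected group $Z=\GL_1(S)$. The natural homomorphism $\rho\colon N\to Z$ is $G$-equivariant, and $n\in N$ acts on $Z$ as conjugation by $\rho(n)$. Therefore $n\mapsto(\rho(n)^{-1},n)$ embeds $N$ in $Z\rtimes G$ as a subgroup which is centralised by $Z$ and normalised by $G$. Define $G^\sharp$ to be the quotient. There is an exact sequence
\[1\to Z\to G^\sharp\to G/N\to1,\]
so $G^\sharp$ is smooth and has the same component group as $G$. (This pushout has the same shape as the standard construction of \cite[\S1.4]{CGP15}.)

Call a $Z$-module \emph{linear} if the action is the restriction of an $S$-module structure. Equivalently, its matrix coefficients lie in the subcoalgebra $S^*\subseteq k[Z]$.

\begin{prop}\label{prop:sharp}
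Pullback along $G\to G^\sharp$ is a bijection from the simple $G^\sharp$-modules $L_Q(\lambda,E)$ with $\lambda$ admissible to the simple $G$-modules. It preserves endomorphism algebras. Admissibility depends only on the $\Pi$-orbit of $\lambda$.
\end{prop}

\begin{proof}
A $G$-module killed by $J$ is an $S$-module satisfying $g(sv)=g(s)g(v)$. So $Z\rtimes G$ acts on it, and the embedded copy of $N$ acts trivially. Conversely, on a $G^\sharp$-module which is linear for $Z$, the subgroup $N$ of $G$ acts through $\rho$, so $R$ acts through $S$. These constructions are mutually inverse, and they preserve submodules and homomorphisms. By Lemma \ref{lem:rad}, the simple $G$-modules are thus the simple $G^\sharp$-modules which are linear for $Z$. All the claims will follow once we show that $V=L_Q(\lambda,E)$ is linear if and only if $\lambda$ is admissible.

The maximal reductive quotient $\overline Z=\prod\GL_{n_j}$ of $Z_\bk$ is the unit group of the largest semisimple quotient of $S_\bk$. So the simple linear $Z_\bk$-modules are the natural modules of the factors. Since $M$ is generated by $\overline Z$ and its centraliser, $L_M(\lambda)$ is a direct sum of copies of the simple $\overline Z$-module of highest weight $\lambda|_{T\cap Z}$. Hence $\lambda$ is admissible exactly when $L_M(\lambda)$ is linear.

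By \eqref{eq:decomp} and the remark after Proposition \ref{prop:split}, $V_\bk$ has a $Q^\circ_\bk$-submodule isomorphic to $L_M(\lambda)$. So if $V$ is linear then $\lambda$ is admissible. Conversely, suppose $\lambda$ is admissible. Let $V'$ be the preimage of $V\otimes S^*$ under the comodule map $V\to V\otimes k[Z]$. This is the largest linear $Z$-submodule of $V$, and its formation commutes with field extension. Thus $V'\ne0$. The group $G^\sharp(\bk)$ acts on $Z_\bk$ through algebra automorphisms of $S_\bk$, so it preserves $V'_\bk$. Since $G^\sharp$ is smooth, $V'$ is a $G^\sharp$-submodule, and $V'=V$.
\end{proof}

\section{Dimension formula and restriction to subgroups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $G^\sharp$ and $Q$ have the same simple modules. So Theorem \ref{thm:smooth} and Proposition \ref{prop:sharp} give the classification and the endomorphism algebras. The $[\Pi:\Pi_\lambda]$ isotypic summands in \eqref{eq:decomp} are permuted transitively by $\cH$, so they have equal dimensions. By Proposition \ref{prop:split},
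\[\dim_{k'}L_{Q^\circ_{k'}}(\lambda)=[K_\lambda:k']\cdot\dim L_M(\lambda),\]
and the dimension formula follows.

For the finiteness, let $X_0$ be the group of weights $\eta$ with $K_\eta=k'$. It has finite index in $X(T)$, by Lemma \ref{lem:comm}(ii). Fix a subgroup $\Sigma$ of $\Pi$. Suppose that $\lambda$ and $\mu$ both have stabiliser $\Sigma$, and that $\lambda-\mu=|\Sigma|\eta$ with $\eta\in X_0^\Sigma$. Then $K_\lambda=K_\mu$. The classes $\bar\lambda_*t$ and $\bar\mu_*t$ differ by $|\Sigma|\cdot\bar\eta_*t=0$, so $A_\lambda\cong A_\mu$. There are finitely many $\Sigma$, and each group $X(T)^\Sigma/|\Sigma|X_0^\Sigma$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
Here $\Pi_\lambda=\Gamma_\lambda$ acts faithfully on $K_\lambda$. By \S\ref{sec:crossed}, $A_\lambda$ is central simple over $k(\lambda)$, and its unique simple module $E$ has $\dim_{K_\lambda}E=\ind A_\lambda$. The endomorphism algebra of $E$ has class $-[A_\lambda]$. Finally,
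\[[K_\lambda:k']\cdot[\Gamma:\Gamma_\lambda]=[K_\lambda:k]/|\Gamma_\lambda|=[k(\lambda):k].\qedhere\]
\end{proof}

The next result applies in particular when $G$ is smooth and connected and $H$ is a Levi subgroup, whether split or not.

\begin{prop}\label{prop:res}
Let $V$ be a simple $G$-module and let $H$ be a closed subgroup scheme of $G$. If some composition factor of $V_\bk$ is simple for $H_\bk$, then $V$ is semisimple and isotypic for $H$.
\end{prop}

\begin{proof}
Let $A'\subseteq A$ be the image algebras of $V$ for $H$ and for $G$, and let $F$ be the centre of the simple algebra $A$. If $\overline V$ is the given composition factor, then $A\otimes_F\bk=\End_\bk(\overline V)$ for some $k$-embedding of $F$ in $\bk$. By Burnside's theorem $A'$ spans this algebra over $\bk$, so $FA'=A$. If $I_1$ and $I_2$ are non-zero two-sided ideals of $A'$, then $FI_1=FI_2=A$, and so $I_1I_2\ne0$. Thus $A'$ is a finite-dimensional prime algebra, hence simple.
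\end{proof}

\begin{remarks}
(i). The root system of $M$ is the disjoint union of that of $\prod\GL_{n_j}$ and that of the maximal reductive quotient of $(G/N)^\circ_\bk$. If $\lambda$ is admissible for the $j$th factor, then $\dim L_M(\lambda)$ is $n_j$ times the dimension of a simple module for the simply connected group with the second root system. This is the pattern of Steinberg's tensor product theorem. The Clifford-theoretic proof of that theorem in \cite{CPS80} is a precursor of \S\ref{sec:nonsmooth}.

(ii). Components can contribute inseparability which the Cartan subgroup does not detect. Let $K=k(x)$ with $x^p=s\in k\setminus k^p$, and let $G$ be the subgroup of $\R_{K/k}(\Gm)$ generated by $\Gm$ and $x$. Then $C=\Gm$, and we may take $k'=k$ and $\Pi=\Z/p$. We find $A_\lambda=k[e]/(e^p-s^\lambda)$. So there is one simple module of each weight $\lambda$, of dimension $1$ if $p\mid\lambda$ and of dimension $p$ otherwise.

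(iii). Theorem \ref{thm:main} does not compute $\dim L_M(\lambda)$, nor the simple modules of $N$ or of a general crossed product. Each of these is itself an instance of the original problem. For the last, let $A$ be any crossed product of a finite extension $K/k$ with a finite group acting by $k$-automorphisms. The cosets $\R_{K/k}(\Gm)e_\sigma$ form a smooth $k$-group which spans $A$, so each simple $A$-module is a simple module for this group.
\end{remarks}

\section{On Schur indices}\label{sec:schur}

In this section $G$ is connected, so $Q$ is pseudo-reductive and its derived group $\D Q$ is perfect \cite[1.2.6]{CGP15}. By \cite[Thm.~5.1.3]{CP16}, there is a perfect smooth connected affine $k$-group $\widetilde Q$ with a surjection $f\colon\widetilde Q\to\D Q$ which induces the simply connected cover $\widetilde M\to\D M$ on maximal reductive quotients over $\bk$. The $k$-unipotent radical of $\widetilde Q$ has trivial image, so we may take $\widetilde Q$ to be pseudo-reductive.

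Choose a maximal $k$-torus $\widetilde T$ of $\widetilde Q$ mapping onto $T\cap\D Q$, and let $\widetilde C$ be its centraliser. Then $\widetilde T$ splits over $k'$, and $T$ is generated by $f(\widetilde T)$ and the maximal central torus of $Q$ \cite[1.2.5]{CGP15}. Hence $f$ maps the extension of Lemma \ref{lem:ext} for $\widetilde Q$ to the one for $Q$. If $\tilde t$ is the class of the former, then
\begin{equation}\label{eq:cover}
t=f_*\tilde t,\qquad\bar\lambda\circ f=\prod_{a\in\Delta}\chi_a\ \text{ on }\widetilde C_\bk,\quad\text{where }\chi_a=\bar\omega_a^{\la\lambda,a^\vee\ra}.
\end{equation}
The product is defined over $K_\lambda$. We need to know that the same holds for each factor.

\begin{lemma}\label{lem:factor}
Let $\lambda\in X(T)_+$. Each character $\chi_a$ is defined over $K_\lambda$.
\end{lemma}

\begin{proof}
Put $K=K_\lambda$. By Proposition \ref{prop:split}, $L_M(\lambda)$ descends to a $Q_K$-module. Let $H$ be the image of $\widetilde Q_K$ in this representation. It is perfect and acts absolutely irreducibly, so it is a semisimple $K$-group. Let $H'\to H$ be its simply connected cover.

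Over $\bk$, the map $\widetilde Q_K\to H$ factors through the simply connected group $\widetilde M$, so it lifts to $H'$. Two lifts over any $K$-algebra differ by a homomorphism to the centre of $H'$, and this is trivial because $\widetilde Q$ is smooth and perfect. By faithfully flat descent we obtain a surjection $g\colon\widetilde Q_K\to H'$. The split maximal torus $T'=g(\widetilde T_K)$ is its own centraliser, so it contains $g(\widetilde C_K)$.

Over $\bk$, the map $g$ kills some simple factors of $\widetilde M$ and is an isogeny on the product of the others. An isogeny sends simple coroots to multiples of simple coroots. So the fundamental weights of $H'$ pull back to positive multiples of distinct fundamental weights of $\widetilde M$. Now $\sum_a\la\lambda,a^\vee\ra\omega_a$ is the pullback of a character of $T'$, and hence so is each of its summands. It follows that $\chi_a$ is the composite of $\widetilde C_K\to T'$ with a character of the split $K$-torus $T'$.
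\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brauer}]
(i). Let $A$ be the image algebra of the simple $Q$-module attached to $\lambda$. By Corollary \ref{cor:conn} for $Q$, it is central simple over $F=k(\lambda)$ and Brauer equivalent to $A_\lambda$. Let $H$ be the image of the $F$-homomorphism $Q_F\to\GL_1(A)$. The simple $A\otimes_F\bk$-module is a faithful simple $H_\bk$-module. So $H$ is reductive, and $A$ is by definition the Tits algebra of $H$ attached to the highest weight of this module.

Tits \cite[\S3]{Tit71} shows that the class of such an algebra is unchanged on passing to the simply connected cover of $\D H$, is additive in the weight, and vanishes on the root lattice. It is therefore killed by the exponent of the fundamental group of the root system of $H$. As $H_\bk$ is a quotient of $M$, each component of its root system is isomorphic or dual to a component for $M$. Dual root systems have isomorphic fundamental groups, and (i) follows.

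(ii). By Lemmas \ref{lem:factor} and \ref{lem:comm}(ii), the map $x\mapsto x^{q_a}$ embeds $K_{\omega_a}$ in $K_\lambda$. It is equivariant for $\Sigma_a=\Gamma_\lambda\cap\Gamma_a$, so it carries $k_a$ into $k(\lambda,a)$.

Regard $\chi_a$ as a $\Sigma_a$-invariant element of the $\Gamma_\lambda$-module $\Hom(\widetilde C(k'),K_\lambda^\times)$. By \eqref{eq:equiv} we have $\gamma\chi_a=\chi_{\gamma a}$ for $\gamma\in\Gamma_\lambda$. So the corestriction of $\chi_a$ to $\Gamma_\lambda$ is the product of the $\chi_b$ over the orbit of $a$. Now \eqref{eq:cover} and the projection formula for cup products give
\[\bar\lambda_*t=\sum_a\cores_{\Sigma_a}^{\Gamma_\lambda}\bigl((\chi_a)_*(\tilde t|_{\Sigma_a})\bigr)\quad\text{in }H^2(\Gamma_\lambda,K_\lambda^\times),\]
summed as in the statement. The map $\chi_a$ is $\bar\omega_a$ followed by the embedding $x\mapsto x^{q_a}$ and then the $m_a$th power. Hence $(\chi_a)_*(\tilde t|_{\Sigma_a})=m_a[A_a\otimes_{k_a}k(\lambda,a)]$.
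\end{proof}

\begin{example}\label{ex:root}
Let $K=\mathbb F_p((s))$ and $k=K^p$. Let $D$ be a central division $K$-algebra of degree $p$, and let $G=\R_{K/k}(\SL_1(D))$. Then $G=Q=\widetilde Q$, and $\Gamma$ acts trivially on $\Delta$. Under left multiplication $D$ is the simple $G$-module of highest weight $\omega_1$. So $k(\omega_1)=K$ and $[A_{\omega_1}]=[D]$.

For $\lambda=p\omega_1$, Lemma \ref{lem:comm}(ii) gives $k(\lambda)=k$. By Theorem \ref{thm:brauer}(ii), $[A_\lambda]$ is the transport of $[D]$ along the isomorphism $K\to k$, $x\mapsto x^p$. Thus $A_\lambda$ has index $p$ and $\dim L_G(\lambda)=p^2$. On the other hand $\lambda$ lies in the root lattice, so the Tits algebra of $\SL_1(D)$ at $\lambda$ is split.
\end{example}

\section{On simple modules for commutative pseudo-reductive groups}

We return to the notation of \S\ref{sec:comm}, with $p>1$, and prove Theorem \ref{thm:comm}.

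\subsection{The case $[k:k^p]\le p$}
If $k$ is perfect then every $K_\lambda$ equals $k$, and (ii) and (iii) are clear. Suppose $[k:k^p]=p$. By Lemma \ref{lem:comm}(ii), the order $q$ of $\lambda$ in $X(T)/X(C)$ is the least power of $p$ with $K_\lambda^q\subseteq k$. So $K_\lambda$ contains an element of degree $q$ over $k$. It also lies in $k^{1/q}$, which has degree $q$. Hence $K_\lambda=k^{1/q}$, proving (ii).

By the theory of elementary divisors, there are a basis $\nu_1,\dots,\nu_r$ of the cocharacter group and powers $q_i$ of $p$ such that $X(C)$ consists of those $\lambda$ with $q_i\mid\la\lambda,\nu_i\ra$ for all $i$. Then (iii) holds with $k_i=k^{1/q_i}$.

\subsection{The case $[k:k^p]>p$}
There is now an extension $K/k$ of degree $p^2$ with $K^p\subseteq k$. For $\R_{K/k}(\Gm)$, the weight $1$ has order $p$ and its simple module has dimension $p^2$. So (ii) fails.

To show that (iii) fails we construct another group. Every element of $K\setminus k$ generates a subfield of degree $p$. There are infinitely many such subfields, since $k$ is infinite. Choose distinct ones $F_0,F_1,\dots,F_n$ such that $F_1+\dots+F_n=K$. Let $C$ be the identity component of the kernel of the multiplication map
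\[\prod_{i=0}^n\R_{F_i/k}(\Gm)\longrightarrow\R_{K/k}(\Gm).\]
On the product of the factors with $i\ge1$, this map has surjective differential, so is smooth and surjective. It follows that $C$ is smooth and projects onto $\R_{F_0/k}(\Gm)$. As a smooth connected subgroup of a commutative pseudo-reductive group, $C$ is pseudo-reductive. Its maximal torus is the split torus $T=\{(t_i)\in\Gm^{n+1}:\prod t_i=1\}$. The coordinate characters $\epsilon_i$ of $T$ satisfy
\[\textstyle\sum_i\epsilon_i=0,\qquad K_{\epsilon_0}=F_0,\qquad K_{\epsilon_i}\subseteq F_i .\]

\begin{lemma}\label{lem:rigid}
If $i\ge1$ and $K_{\epsilon_i}=F_i$, then $K_{\epsilon_0+\epsilon_i}=K$.
\end{lemma}

\begin{proof}
The fields $K_\lambda$ commute with separable extension, so we may assume $k$ is separably closed. Then $C(k)$ is dense in the irreducible variety $C$. The conditions $c_0\in\Gm$ and $c_i\in\Gm$ define proper closed subgroups, so there is $c\in C(k)$ whose coordinates $x=c_0$ and $y=c_i$ both lie outside $k$. We have $K=F_0\otimes_kF_i$, and the powers $x^j$ and $y^j$ with $0\le j<p$ are bases of $F_0$ and $F_i$.

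The field $K'=K_{\epsilon_0+\epsilon_i}$ contains the $p$ independent elements $x^j\otimes y^j$. If $K'\ne K$ they form a basis, and then the only pure tensors in $K'$ are their scalar multiples. But $d_0\otimes d_i\in K'$ for every $d\in C(k)$. So the image of $C(k)$ in $F_0$ lies on finitely many lines. This contradicts its density in $\R_{F_0/k}(\Gm)$.
\end{proof}

Suppose (iii) holds for $C$, and write $K'_\lambda$ for the compositum appearing there. Thus $[K'_\lambda:k]=[K_\lambda:k]$ for all $\lambda$. The field $k_s(m)$ depends only on the $p$-adic valuation $v_p(m)$, and shrinks as this grows. Consequently $K'_{\lambda+\mu}\subseteq K'_\lambda K'_\mu$.

Since $K'_{\epsilon_0}$ has degree $p$, it equals $k_s(\la\epsilon_0,\nu_s\ra)$ for some $s$. Since $\sum_i\la\epsilon_i,\nu_s\ra=0$, there is $i\ge1$ with $v_p\la\epsilon_i,\nu_s\ra\le v_p\la\epsilon_0,\nu_s\ra$. For this $i$ we have $K'_{\epsilon_0}\subseteq K'_{\epsilon_i}$. Comparing degrees gives $K'_{\epsilon_i}=K'_{\epsilon_0}$ and $K_{\epsilon_i}=F_i$. Then $K'_{\epsilon_0+\epsilon_i}$ has degree at most $p$, whereas $K_{\epsilon_0+\epsilon_i}$ has degree $p^2$ by Lemma \ref{lem:rigid}. This contradiction completes the proof of Theorem \ref{thm:comm}.\qed

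\end{document}
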